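\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\bM{\mathbf{M}}
\def\T{\mathcal{T}}
\def\cG{\mathcal{G}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[The degree of the Reidemeister--Turaev torsion]{The degree of the Reidemeister--Turaev torsion as a finite-type invariant of three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For closed oriented three-manifolds with an arbitrary first homology group $G$, we show that the Reidemeister--Turaev torsion, reduced modulo the $d$-th power of the augmentation ideal, is of finite type in the Goussarov--Habiro theory. We find its exact degree for every $d$ when $G$ is infinite, and for all but finitely many $d$ when $G$ is finite. We also show that finite-type invariants do not dominate the torsion, which answers a question of Massuyeau.
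\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected oriented $3$-manifold. A \emph{Torelli surgery} removes a handlebody $H$ from $M$ and glues it back by a diffeomorphism of $\partial H$ that induces the identity in homology. This is the basic move of the Goussarov--Habiro theory \cite{GGP,Habiro}. The homology and the Euler structures of the new manifold are canonically identified with those of $M$ \cite{DM}. So, once a finitely generated Abelian group $G$ is fixed, the move applies to triples
$$
\bM=(M,\xi,\psi),
$$
where $\xi$ is an Euler structure and $\psi:G\to H_1(M;\Z)$ is an isomorphism.

Let $f$ be an invariant of such triples with values in an Abelian group. For a family $\Gamma$ of Torelli surgeries along disjoint handlebodies of $M$, we put
$$
\delta_\Gamma f:=\sum_{\Gamma'\subset\Gamma}(-1)^{|\Gamma\setminus\Gamma'|}\, f(\bM_{\Gamma'}),
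$$
where $\bM_{\Gamma'}$ is the result of the surgeries in $\Gamma'$. The invariant $f$ is of \emph{finite type} if there is a $d\geq0$ such that $\delta_\Gamma f=0$ whenever $|\Gamma|=d+1$. The least such $d$ is its \emph{degree}.

The Reidemeister--Turaev torsion (or \emph{RT torsion}) is an invariant $\tau(\bM)$ with values in the total ring of fractions $Q(\Z[G])$, see \cite{Turaev_book}. Let $I\subset\Z[G]$ be the augmentation ideal. Massuyeau proved that $\tau$ modulo $I^d$ has degree at most $d+1$, provided that $G$ is infinite or cyclic \cite[Theorem 1]{Massuyeau}; see also the survey \cite{Massuyeau_survey}. For an arbitrary $G$, he obtained finiteness properties for the products $(x-1)(y-1)\tau$ with $x,y\in G$. His hypothesis on $G$ serves to divide by $(x-1)(y-1)$, and it excludes all rational homology spheres with non-cyclic homology. Related results are known for the Alexander polynomial of manifolds with first Betti number one \cite{GH,Lieberum}. They are also known for homology cylinders, where no division is needed, by work of Massuyeau--Meilhan \cite{MM} and Nozaki--Sato--Suzuki \cite{NSS}.\\

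Our first result removes the hypothesis on $G$ and lowers the bound. For $d\geq1$, set
$$
D(G,d):=\begin{cases}
d & \text{if $d$ is even, or if $2G=0$ and $d\geq3$},\\
d+1 & \text{otherwise.}
\end{cases}
$$

\begin{maintheorem}\label{th:bound}
For every finitely generated Abelian group $G$ and every $d\geq1$, the reduction
$$
\tau(M,\xi,\psi)\in Q(\Z[G])/I^d
$$
is of finite type, and its degree is at most $D(G,d)$.
\end{maintheorem}

\noindent
We start from the Heegaard splitting formula of \cite{Turaev_spinc,Massuyeau} and rewrite it in the exterior algebra of the twisted homology of the Heegaard surface (\S\ref{sec:Heegaard}). Exterior algebras were used in this way by Frohman--Nicas \cite{FN}, Lescop \cite{Lescop} and Florens--Massuyeau \cite{FM}. Ours carries two anticommuting differentials, as in the $\mathfrak{gl}(1|1)$ approach to the Alexander polynomial \cite{KS}. The new point is that the division can be done before passing to $\Z[G]$, over the group ring of the homology of a handlebody, where both differentials are Koszul differentials of a regular sequence (\S\ref{subsec:division}). This gives the bound $d+1$ for all $G$.

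The improvement to $D(G,d)$ comes from a computation of the leading term of $\delta_\Gamma\tau$ (\S\ref{subsec:leading}). When $G$ is free Abelian, it could also be deduced from Massuyeau's bound and the duality of torsions. In general, duality only shows that this leading term is killed by $2$ when $|\Gamma|$ is odd.

The new bound is optimal, as we prove in \S\ref{sec:optimality}.

\begin{maintheorem}\label{th:sharp}
Let $d\geq1$ and $D:=D(G,d)$. The degree of $\tau$ modulo $I^d$ is exactly $D$ in each of the following cases:
\begin{itemize}
\item[--] $G$ is infinite and $\rk(G)\leq D+1$;
\item[--] $G\neq0$ is finite and can be generated by $D+1$ elements, and $d\geq2$.
\end{itemize}
\end{maintheorem}

\noindent
If $b:=\rk(G)\geq3$, Turaev showed that $\tau\in I^{b-3}$, and that $\tau\in I^{b-2}$ when $b$ is even \cite[\S III.2]{Turaev_book}. Hence $\tau$ vanishes modulo $I^d$ when $\rk(G)>D+1$. The degree is therefore determined for every $d$ when $G$ is infinite. For each finite $G$, it is determined for all but finitely many $d$; for the remaining values we only prove the upper bound.

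Finally, Massuyeau asked whether finite-type invariants dominate the RT torsion, and he proved that they do when the torsion subgroup of $G$ is a $p$-group \cite[\S1 and \S5.2]{Massuyeau}. The general answer is negative.

\begin{maintheorem}\label{th:domination}
Let $p\neq q$ be primes, let $G=(\Z/pq)^3$, and let $M$ be the connected sum of three copies of the lens space $L(pq,1)$. There are an Euler structure $\xi$ and isomorphisms $\psi,\psi':G\to H_1(M;\Z)$ such that
$$
\tau(M,\xi,\psi)\neq\tau(M,\xi,\psi'),
$$
although $f(M,\xi,\psi)=f(M,\xi,\psi')$ for every finite-type invariant $f$ with values in any Abelian group.
\end{maintheorem}

\noindent
The proof, given in \S\ref{sec:domination}, treats one prime at a time and relies on Johnson's computation of the Abelianization of the Torelli group. The two triples have the same underlying manifold, so this result says nothing about the separation of manifolds without parametrization.

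\section{The RT torsion from a Heegaard splitting}\label{sec:Heegaard}

This section collects the known facts that we need, and it puts the Heegaard splitting formula in the form used later. Homology has integral coefficients unless others are shown, and $R:=\Z[G]$.

\subsection{Conventions}\label{subsec:conventions}

The ring $Q(R)$ is a finite product of fields. We write $\tau^\varphi$ for the component of $\tau$ along a projection $\varphi:Q(R)\to\F$. Every projection is non-trivial on $G$, with one exception when $G$ is finite, namely the augmentation. The component of $\tau$ along the augmentation is zero. Let $\kappa:Q(R)\to Q(R)$ be the map that kills this component when $G$ is finite, and let $\kappa$ be the identity when $G$ is infinite. In both cases $\kappa$ is the identity on $I$.

A Torelli surgery matches the spin structures that agree outside the handlebody. The identification of Euler structures is the only affine one that is compatible with this matching and with the natural map from spin structures to Euler structures \cite[Lemma 3.1]{Massuyeau}.

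If $G=\Z$, the class of $\tau$ in $Q(R)/R$ depends only on the Chern class of $\xi$. Consequently, \emph{when $G=\Z$, a Torelli surgery changes $\tau$ by an element of $R$}. See \cite[\S II.3]{Turaev_book} and \cite[\S4.2.2]{Massuyeau}.

\subsection{Surgeries along a Heegaard surface}

Let $\bM=(M,\xi,\psi)$ be a triple and let $M=A\cup B$ be a Heegaard splitting of genus $g\geq1$. Let $\Sigma$ be the Heegaard surface with an open disk removed, and let $\star\in\partial\Sigma$. We choose a standard basis $\beta_1,\beta_1^*,\dots,\beta_g,\beta_g^*$ of $\pi:=\pi_1(\Sigma,\star)$ in which the $\beta_j$ are meridians of $B$ and the boundary loop is $\prod_j[\beta_j^*,\beta_j]$.

Let $\T$ be the Torelli group of $\Sigma$. Regluing $B$ by $h\in\T$ gives a triple $\bM_h$. For $h_1,\dots,h_n\in\T$ and $K\subset\{1,\dots,n\}$, we write $h_K$ for the product of the $h_k$, $k\in K$, in increasing order. The following lemma is standard.

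\begin{lemma}\label{lem:families}
\textup{(a)} For any $h_1,\dots,h_n\in\T$, there is a family $\Gamma$ of $n$ disjoint Torelli surgeries on $\bM$ whose subfamilies produce the triples $\bM_{h_K}$.

\textup{(b)} Conversely, let $\Gamma$ be a family of $n$ disjoint Torelli surgeries on $\bM$. Its subfamilies produce the triples $\bM_{h_K}$ for some splitting and some $h_1,\dots,h_n\in\T$. Moreover, one can find disjoint sets $N_1,\dots,N_n\subset\{1,\dots,g\}$ such that $h_k$ preserves the subgroup $\langle\beta_j,\beta_j^*:j\in N_k\rangle$ and fixes the other generators of $\pi$.
\end{lemma}

\begin{proof}
For (a), take $n$ parallel copies of the handlebody $\Sigma\times[0,1]$ in a collar of $\partial B$. Reglue the $k$-th one by $h_k$ on the face turned towards $A$, and by the identity elsewhere. For (b), join the handlebodies of $\Gamma$ to a ball by $1$-handles, and enlarge the result to the handlebody $B$ of a splitting, as in \cite[proof of Lemma 4.5]{Massuyeau}.

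In both cases, the manifolds to be compared are diffeomorphic by a map which is the identity on $A$. Since $A$ carries the first homology and determines spin structures, this map is an isomorphism of triples.
\end{proof}

The group $F:=H_1(B)$ is free Abelian on the classes $t_j$ of the $\beta_j^*$. We set
$$
S:=\Z[F],\qquad x_j:=t_j-1,\qquad J:=(x_1,\dots,x_g)\subset S.
$$
The surjection $F\to G$ induces a map $S\to R$ sending $J$ onto $I$. We omit this map from the notation.

The twisted homology $U:=H_1(\Sigma,\star;S)$ is a free $S$-module with basis $(\beta_j,\beta_j^*)_j$, in which the coordinates of a loop are its Fox derivatives. The connecting map $\partial:U\to S$ and the class $\nu\in U$ of the boundary loop are given by
$$
\partial\beta_j=0,\qquad \partial\beta_j^*=x_j,\qquad \nu=\sum_j x_j\beta_j .
$$
The group $\T$ acts $S$-linearly on $U$ by the Magnus representation. This action preserves $\partial$ and $\nu$, and it is trivial on $U/JU=H_1(\Sigma)$.

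Similarly, $W:=H_1(A,\star;R)$ is free over $R$ on a system of longitudes $\alpha_1^*,\dots,\alpha_g^*$ of $A$. It has a connecting map $\partial_A:W\to R$, and we put $a_i:=\partial_A\alpha_i^*$. The inclusion $\Sigma\subset A$ induces a surjection $\rho:U\to W$ such that
\begin{equation}\label{eq:rho}
\rho(\nu)=0\qquad\text{and}\qquad \partial_A\circ\rho=\partial .
\end{equation}

For $h\in\T$, consider the matrix with columns $\rho(h\beta_1),\dots,\rho(h\beta_g)$. Let $\Delta_{ij}(h)$ be the minor obtained by deleting its $i$-th row and its $j$-th column.

\begin{lemma}[Turaev \cite{Turaev_spinc}, Massuyeau \cite{Massuyeau}]\label{lem:formula}
There are a homomorphism $z:\T\to F$, which depends only on $(B,\Sigma)$, and a unit $u\in\pm G$ such that
$$
\tau^\varphi(\bM_h)\cdot\varphi(a_ix_j)=(-1)^{i+j}\,\varphi\big(u\,z(h)\,\Delta_{ij}(h)\big)
$$
for all $h\in\T$, all $i,j$, and all projections $\varphi$ that are non-trivial on $G$.
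\end{lemma}

\noindent
For the Euler structure preferred by the splitting of $M_h$, the formula is given by Lemmas 4.1 and 4.3 of \cite{Massuyeau}. The proof of Lemma 4.5 there shows that its sign does not depend on $h$. That proof also shows that the Euler structure transported by the surgery differs from the preferred one by half the Chillingworth class of $h$. Thus $z(h)$ is the image in $F$ of half that class, up to a global sign that will play no role.

\subsection{Passing to the exterior algebra}

On the exterior algebra $\Lambda U$, let $\iota$ be the contraction with the linear form $\partial$, and let $\eps:=\nu\wedge(-)$. Since $\partial\nu=0$, we have
$$
\iota^2=\eps^2=\iota\eps+\eps\iota=0 .
$$
Let $\iota_j$ be the contraction with the coordinate form of $\beta_j$, and let $Y_j:=\beta_j^*\wedge\iota_j(-)$. This is the derivation that sends $\beta_j$ to $\beta_j^*$ and kills the other basis vectors. We also set
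$$
Z:=\Lambda^g\rho:\Lambda^gU\longrightarrow\Lambda^gW=R,
\qquad \mu:=\beta_1\wedge\dots\wedge\beta_g .
$$
The operators $\tilde h:=z(h)\cdot\Lambda h$ form a representation of $\T$ that commutes with $\iota$ and $\eps$. Since $\iota\mu=\eps\mu=0$, every $\tilde h\mu$ is killed by $\iota$ and $\eps$.

The relations \eqref{eq:rho} give $Z\eps=0$ and, as $\Lambda^{g+1}W=0$, they give $Z\iota=0$. Let $\omega\in\Lambda^gU$. From $\iota_j\eps=x_j-\eps\iota_j$ and $\beta_j^*\wedge\iota\omega=x_j\omega-\iota(\beta_j^*\wedge\omega)$, we get
\begin{equation}\label{eq:gauge}
Z(Y_j\eps\iota\omega)=x_j\,Z(\beta_j^*\wedge\iota\omega)=x_j^2\,Z(\omega).
\end{equation}
This computation uses nothing but \eqref{eq:rho}, so it is valid over any commutative ring where those relations hold.

\begin{lemma}\label{lem:exterior}
Let $\sum_h\lambda_h h\in\Z[\T]$. Put $\theta:=\sum_h\lambda_h\tilde h\mu$ and $T:=\sum_h\lambda_h\tau(\bM_h)$.
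\begin{itemize}
\item[(a)] For every $j$, we have $x_j^2\,T=\kappa\big(u\,Z(Y_j\theta)\big)$.
\item[(b)] If $\theta=\eps\iota\omega$ with $\omega\in\Lambda^gU$, then $T=\kappa\big(u\,Z(\omega)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to check these identities along each projection $\varphi:Q(R)\to\F$ that is non-trivial on $G$. We extend scalars to $\F$. Choose $i,k$ with $a_i\neq0$ and $x_k\neq0$ in $\F$, and choose $y$ with $\rho(y)=\alpha_i^*$. Then $\partial y=a_i$. For $h\in\T$, set
$$
\omega_h:=(-1)^{k-1}\,\frac{z(h)}{a_ix_k}\; y\wedge\bigwedge_{j\neq k}h\beta_j .
$$
We have $\partial(h\beta_j)=0$ and $\nu=\sum_jx_j\,h\beta_j$, so $\eps\iota\omega_h=\tilde h\mu$. Lemma \ref{lem:formula} says that $\tau^\varphi(\bM_h)=uZ(\omega_h)$. Hence (a) follows from \eqref{eq:gauge}. Under the hypothesis of (b), part (a) and \eqref{eq:gauge} give $x_k^2\,T=x_k^2\,uZ(\omega)$ in $\F$, and we divide by $x_k^2$.
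\end{proof}

\section{Finiteness properties for an arbitrary group}\label{sec:bound}

We now prove Theorem \ref{th:bound}. Throughout this section, $\Gamma$ is a family of $n$ disjoint Torelli surgeries on $\bM$, presented as in Lemma \ref{lem:families}(b). We shall apply Lemma \ref{lem:exterior} to
\begin{equation}\label{eq:theta}
\theta:=(\tilde h_1-1)\cdots(\tilde h_n-1)\mu,\qquad T=\delta_\Gamma\tau .
\end{equation}

\subsection{A division lemma}\label{subsec:division}

The next statement is a filtered analogue of the $\partial\bar\partial$-lemma.

\begin{lemma}\label{lem:division}
Let $c\geq2$ and let $\eta\in J^c\Lambda^gU$ satisfy $\iota\eta=\eps\eta=0$. Then $\eta=\eps\iota\omega$ for some $\omega\in J^{c-2}\Lambda^gU$.
\end{lemma}

\begin{proof}
Both $\iota$ and $\eps$ are defined over the polynomial ring $\Z[x_1,\dots,x_g]$, and they are homogeneous of degree one in the $x_j$. For either differential, the exterior algebra is a direct sum of shifted copies of the Koszul complex of $(x_1,\dots,x_g)$. Its homology is therefore concentrated in polynomial degree zero. Since $S$ is a localization of the polynomial ring, the sequence
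\begin{equation}\label{eq:Koszul}
J^{k-1}\Lambda U\longrightarrow J^k\Lambda U\longrightarrow J^{k+1}\Lambda U
\end{equation}
is exact for every $k\geq1$, both for $\iota$ and for $\eps$.

Let $\Lambda^{a,b}$ be spanned by the monomials with $a$ factors among the $\beta_j$ and $b$ factors among the $\beta_j^*$. Then $\eps$ has bidegree $(1,0)$ and $\iota$ has bidegree $(0,-1)$. So it is enough to prove the following for all $(a,b)$: an element $\eta\in J^c\Lambda^{a,b}$ killed by $\iota$ and $\eps$ belongs to $\eps\iota(J^{c-2}\Lambda^{a-1,b+1})$.

We argue by descending induction on $a$, the case $a>g$ being trivial. By \eqref{eq:Koszul}, we have $\eta=\iota\eta_1$ with $\eta_1\in J^{c-1}\Lambda^{a,b+1}$. The element $\eps\eta_1\in J^c\Lambda^{a+1,b+1}$ is killed by $\eps$, and $\iota\eps\eta_1=-\eps\eta=0$. By induction, $\eps\eta_1=\eps\iota\eta_2$ with $\eta_2\in J^{c-2}\Lambda^{a,b+2}$. Now $\eta_1-\iota\eta_2\in J^{c-1}\Lambda^{a,b+1}$ is killed by $\eps$, and $c-1\geq1$. By \eqref{eq:Koszul} again, it equals $\eps\eta_3$ with $\eta_3\in J^{c-2}\Lambda^{a-1,b+1}$. Thus
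$$
\eta=\iota(\eta_1-\iota\eta_2)=\iota\eps\eta_3=\eps\iota(-\eta_3). \qedhere
$$
\end{proof}

The lemma applies along the whole Johnson filtration. Following \cite[\S4.4]{Massuyeau}, we say that a Torelli surgery has \emph{class} $c$ if its gluing map fixes a disk and acts trivially on the fundamental group of the complement of that disk, modulo the $(c+1)$-st term of the lower central series. Every Torelli surgery has class $1$ after an isotopy.

\begin{theorem}\label{th:general}
Let $G$ be any finitely generated Abelian group. If the surgeries of $\Gamma$ have classes $c_1,\dots,c_n$ and $c:=c_1+\dots+c_n\geq2$, then
$$
\delta_\Gamma\tau\in\kappa(I^{c-2}).
$$
In particular, $\delta_\Gamma\tau\in I^{n-2}$ for every family of $n\geq3$ disjoint Torelli surgeries.
\end{theorem}

\begin{proof}
The Fox derivatives of an element of the $(c_k+1)$-st lower central subgroup of $\pi$ map into $J^{c_k}$. So $h_k$ acts trivially on $U/J^{c_k}U$. The Chillingworth class of $h_k$ vanishes when $c_k\geq2$ \cite[\S5]{Johnson_hom}, so that $z(h_k)\equiv1$ modulo $J^{c_k}$ in all cases. Hence the $S$-linear map $\tilde h_k-1$ takes its values in $J^{c_k}\Lambda U$, and $\theta\in J^c\Lambda^gU$.

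Lemma \ref{lem:division} gives $\theta=\eps\iota\omega$ with $\omega\in J^{c-2}\Lambda^gU$. Then $Z(\omega)\in I^{c-2}$, and we conclude by Lemma \ref{lem:exterior}(b).
\end{proof}

\subsection{The leading term}\label{subsec:leading}

To compute $\delta_\Gamma\tau$ modulo $I^{n-1}$, we need three lemmas. The first one describes a Torelli automorphism to first order.

\begin{lemma}\label{lem:first_order}
Let $h\in\T$ and write $h\beta_j=\sum_i(C_{ij}\beta_i+E_{ij}\beta_i^*)$, so that $C\equiv1$ and $E\equiv0$ modulo $J$. Then
$$
E^{\mathsf T}\equiv-E\qquad\text{and}\qquad z(h)\det C\equiv1\pmod{J^2}.
$$
\end{lemma}

\begin{proof}
Write $E_{ij}\equiv\sum_ke_{ijk}x_k$ modulo $J^2$, with $e_{ijk}\in\Z$. The relations $\partial(h\beta_j)=0$ and $h\nu=\nu$ give $\sum_ix_iE_{ij}=0$ and $\sum_jE_{ij}x_j=0$. So $e_{ijk}$ is antisymmetric in $(i,k)$ and in $(j,k)$. It is then antisymmetric in $(i,j)$.

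The second congruence involves only $(B,\Sigma)$ and $h$, so we may test it in manifolds of our choice. Fix $j$, and glue to $B$ a handlebody in which $\beta_j$ and the $\beta_i^*$, $i\neq j$, bound disks. We obtain $S^1\times S^2$, and the coefficient map $S\to\Z[t^{\pm1}]$ sends $t_j$ to $t$ and the other $t_i$ to $1$. For this splitting, $Z(Y_j\mu)$ is a unit, and $Z$ kills the basis monomials other than $\pm Y_j\mu$. The coefficient of $Y_j\mu$ in $Y_j\tilde h\mu$ is the coefficient of $\mu$ in $\tilde h\mu$, that is, $z(h)\det C$.

By Lemma \ref{lem:exterior}(a), the image of $z(h)\det C-1$ in $\Z[t^{\pm1}]$ is therefore, up to a unit, $(t-1)^2$ times the variation of $\tau$ under the surgery. That variation is a Laurent polynomial by \S\ref{subsec:conventions}. So the coefficient of $x_j$ in the class of $z(h)\det C-1$ in $J/J^2$ is zero. This holds for every $j$.
\end{proof}

\begin{lemma}\label{lem:transpose}
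Let $P_0,P_1$ be integral $g\times g$ matrices such that $(P_0\ P_1)$ has rank $g$ and $P_0P_1^{\mathsf T}$ is symmetric. Then
$$
\det(P_0+P_1X)=\det(P_0+P_1X^{\mathsf T})
$$
as polynomials in the entries of $X$.
\end{lemma}

\begin{proof}
If $\det P_1\neq0$, then $P_1^{-1}P_0$ is symmetric and the identity is clear. In general, the matrix
$$
(P_1+\sqrt{-1}\,P_0)(P_1-\sqrt{-1}\,P_0)^{\mathsf T}=P_1P_1^{\mathsf T}+P_0P_0^{\mathsf T}
$$
is positive definite. Hence $P_1+\lambda P_0$ is invertible for all but finitely many real $\lambda$. We apply the first case to $(P_0,P_1+\lambda P_0)$ and let $\lambda$ tend to $0$.
\end{proof}

The last lemma allows cancellation in positive degrees of the symmetric algebra $\Sym(G)$ of the $\Z$-module $G$.

\begin{lemma}\label{lem:cancel}
Let $v_1,\dots,v_g$ generate an Abelian group $G$, and let $w\in\Sym^k(G)$ with $k\geq1$. If $v_j^2\,w=0$ for all $j$, then $w=0$.
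\end{lemma}

\begin{proof}
Write $G=\bigoplus_i(\Z/r_i)\,y_i$, where each $r_i$ is zero or a prime power. Then $\Sym^k(G)$ is a direct sum of cyclic groups indexed by the monomials of degree $k$ in the $y_i$. The summand of a monomial is $\Z/r$, where $r$ is the greatest common divisor of the $r_i$ attached to its variables.

Suppose that some monomial has a non-zero coefficient in $w$. The corresponding $r$ is zero or a prime power. Kill the variables that do not occur in this monomial and reduce modulo $r$. This maps $\Sym(G)$ onto a polynomial ring over $\Z/r$ in at least one variable, and the image of $w$ is not zero. The images of the $v_j$ generate the linear forms. So one of them is non-zero if $r=0$, and one of them has a unit coefficient if $r$ is a prime power. This form is not a zero-divisor, which contradicts the hypothesis.
\end{proof}

\begin{theorem}\label{th:leading}
Let $G$ be any finitely generated Abelian group, and let $\Gamma$ be a family of $n\geq3$ disjoint Torelli surgeries. Then
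$$
\delta_\Gamma\tau\in\begin{cases}
I^{n-1} & \text{if $n$ is odd},\\
2I^{n-2}+I^{n-1} & \text{if $n$ is even.}
\end{cases}
$$
\end{theorem}

\begin{proof}
By the proof of Theorem \ref{th:general}, we have $\theta=\eps\iota\omega$ with $\omega\in J^{n-2}\Lambda^gU$, and $\delta_\Gamma\tau=uZ(\omega)$.

We first pass to leading terms. The graded module of $\Lambda U$ for the $J$-adic filtration is $\Sym(F)\otimes\Lambda H_1(\Sigma)$, where $\Sym(F)=\Z[x_1,\dots,x_g]$. The operators $\iota,\eps,Y_j$ act on it by the same formulas as before. Let $\theta^0$ and $\omega^0$ be the classes of $\theta$ and $\omega$ in degrees $n$ and $n-2$, so that $\theta^0=\eps\iota\omega^0$.

Extend scalars along $\Sym(F)\to\Sym(G)$, and let $Z^0$ be the $g$-th exterior power of $\rho^0:H_1(\Sigma)\to H_1(A)$. Since $I/I^2=G$, the reduction of \eqref{eq:rho} modulo $I^2$ shows that $\rho^0$ satisfies the same relations over $\Sym(G)$. So \eqref{eq:gauge} applies, and the element $w:=Z^0(\omega^0)\in\Sym^{n-2}(G)$ satisfies
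\begin{equation}\label{eq:w}
x_j^2\,w=Z^0(Y_j\theta^0)\in\Sym^n(G)\qquad\text{for all }j.
\end{equation}
The natural map $\Sym^{n-2}(G)\to I^{n-2}/I^{n-1}$ sends $w$ to the class of $Z(\omega)$.

\begin{claim}\label{claim:parity}
The element $Z^0(Y_j\theta^0)$ belongs to $(1+(-1)^n)\Sym^n(G)$.
\end{claim}

Assume the claim. If $n$ is odd, \eqref{eq:w} and Lemma \ref{lem:cancel} give $w=0$. If $n$ is even, we apply the same lemma to $G/2G$. It shows that $w$ vanishes in $\Sym^{n-2}(G/2G)=\Sym^{n-2}(G)\otimes\Z/2$, so $w$ is divisible by $2$. The theorem follows in both cases.

It remains to prove the claim. Since the sets $N_k$ are disjoint, we have
$$
\theta=\pm\,\theta_1\wedge\dots\wedge\theta_n\wedge\bigwedge_{i\notin N_1\cup\dots\cup N_n}\beta_i,
\qquad
\theta_k:=z(h_k)\bigwedge_{i\in N_k}h_k\beta_i-\bigwedge_{i\in N_k}\beta_i .
$$
Let $E_k$ be the class modulo $J^2$ of the matrix $E$ attached to $h_k$. By Lemma \ref{lem:first_order}, it is antisymmetric with entries in $J/J^2=F$. By the same lemma, the coefficient of $\bigwedge_{i\in N_k}\beta_i$ in $\theta_k$ lies in $J^2$. So, modulo $J^2$, the element $\theta_k$ is the sum of the terms obtained from $\bigwedge_{i\in N_k}\beta_i$ by replacing one factor $\beta_i$ with $\sum_m(E_k)_{mi}\beta_m^*$.

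Let $E_0$ be the matrix whose only non-zero entry is a $1$ in position $(j,j)$. It follows that $Y_j\theta^0$ is the coefficient of $s_0s_1\cdots s_n$ in
$$
\bigwedge_{i=1}^g\Big(\beta_i+\sum_{k=0}^n\sum_{m=1}^g s_k(E_k)_{mi}\,\beta_m^*\Big).
$$
Let $P_0$ and $P_1$ be the matrices with columns $\rho^0(\beta_i)$ and $\rho^0(\beta_i^*)$ respectively. Denote by $\Phi(X_0,\dots,X_n)$ the coefficient of $s_0\cdots s_n$ in $\det(P_0+P_1\sum_ks_kX_k)$. This is a multilinear function of the matrices $X_k$, and
$$
Z^0(Y_j\theta^0)=\Phi(E_0,E_1,\dots,E_n).
$$

The rows of $(P_0\ P_1)$ are a basis of the Lagrangian $H^1(A)\subset H^1(\Sigma)$. So the hypotheses of Lemma \ref{lem:transpose} hold, and $\Phi$ is unchanged when all its arguments are transposed. Since $F$ is torsion-free, $E_1$ has zero diagonal, and we can write $E_1=L-L^{\mathsf T}$. As $E_0$ is symmetric and $E_2,\dots,E_n$ are antisymmetric, we get
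$$
\Phi(E_0,L^{\mathsf T},E_2,\dots,E_n)=(-1)^{n-1}\Phi(E_0,L,E_2,\dots,E_n).
$$
Therefore $Z^0(Y_j\theta^0)=(1+(-1)^n)\,\Phi(E_0,L,E_2,\dots,E_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bound}]
Apply Theorem \ref{th:leading} with $n=d+1$ if $d$ is even, and with $n=d+2$ if $d$ is odd. If $2G=0$, then $2I\subset I^2$, so that $\delta_\Gamma\tau\in I^{n-1}$ for every $n\geq3$. In that case we may take $n=d+1$ for every $d\geq2$.
\end{proof}

\section{Optimality of the degree}\label{sec:optimality}

In this section we prove Theorem \ref{th:sharp}. Our examples are surgeries arranged in a cycle, modelled on the wheels that detect the coefficients of the Alexander polynomial (compare \cite{GH}).

Given integers $r_0,\dots,r_s\geq0$, take a handlebody $B$ with handles numbered $0,\dots,s$. Glue to it a handlebody $A$ in which the curves $\beta_j(\beta_j^*)^{-r_j}$ bound disks. With a suitable orientation, the result is
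$$
M(r_0,\dots,r_s):=L(r_0,1)\,\sharp\cdots\sharp\,L(r_s,1),
$$
where $L(0,1)=S^1\times S^2$ and $L(1,1)=S^3$. Its homology is $G=\bigoplus_j\Z/r_j$, with generators $t_j$. We may take $\alpha_j^*=\rho(\beta_j^*)$, and then
\begin{equation}\label{eq:lens}
\rho(\beta_j)=(1+t_j+\dots+t_j^{r_j-1})\,\alpha_j^* .
\end{equation}
Let $G_0:=\Z/r_0$ with generator $t$. Let $\mathrm{pr}:\Z[G]\to\Z[G_0]$ send $t_0$ to $t$ and the other $t_j$ to $1$.

\begin{lemma}\label{lem:wheel}
Let $2\leq n\leq s$ and $r:=r_{n+1}\cdots r_s$. There is a family $\Gamma$ of $n$ disjoint Torelli surgeries on $M(r_0,\dots,r_s)$ such that $(t_0-1)^2\delta_\Gamma\tau\in\Z[G]$ and
$$
\mathrm{pr}\big((t_0-1)^2\,\delta_\Gamma\tau\big)=\pm\, r\,t^a\,(t-1)^n\big(1+(-t)^b\big)
$$
for some integers $a,b$ with $b\equiv n$ modulo $2$.
\end{lemma}

\begin{proof}
We work in the infinite cyclic cover of $\Sigma$ defined by $t_0\mapsto t$ and $t_j\mapsto1$ for $j\geq1$, that is, in $U\otimes_S\Z[t^{\pm1}]$. Put $k^+:=k+1$ for $1\leq k<n$, and $n^+:=1$.

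Make $\beta_k^*$ and $\beta_{k^+}^*$ disjoint by a free homotopy. Let $\gamma_k$ be their oriented band sum along a band that avoids the $0$-th handle. Let $\gamma_k'$ be their oriented band sum along a band that runs once over that handle. These simple closed curves are homologous, so the product of Dehn twists $h_k:=T_{\gamma_k'}T_{\gamma_k}^{-1}$ belongs to $\T$. They have closed lifts with classes
$$
\beta_k^*+\beta_{k^+}^*\qquad\text{and}\qquad\beta_k^*+t^{\pm1}\beta_{k^+}^* .
$$

If a simple closed curve $\gamma$ has a closed lift $\hat\gamma$, then $T_\gamma$ acts by $v\mapsto v+\langle v,\hat\gamma\rangle\hat\gamma$. Here $\langle v,v'\rangle:=\sum_m(v\cdot t^mv')\,t^m$ is the equivariant intersection number. For $i,j\geq1$ we have $\langle\beta_j^*,\beta_i^*\rangle=\langle\beta_0,\beta_i^*\rangle=0$ and $\langle\beta_j,\beta_i^*\rangle=\pm\delta_{ij}$, with a sign independent of $j$. Hence $h_k$ fixes $\beta_1^*,\dots,\beta_s^*$ and the $\beta_j$ with $j\neq k,k^+$, while
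$$
h_k\beta_k=\beta_k+w_k\,\beta_{k^+}^*,\qquad
h_k\beta_{k^+}=\beta_{k^+}+\bar w_k\,\beta_k^*,\qquad w_k=\pm(t^{\pm1}-1).
$$
The bar denotes the involution $t\mapsto t^{-1}$. In particular, the matrix $C$ of Lemma \ref{lem:first_order} specializes to the identity. So $z(h_k)$ specializes to a power of $t$ which is $1$ modulo $(t-1)^2$, that is, to $1$.

Let $\Gamma$ be the family given by Lemma \ref{lem:families}(a), and define $\theta$ by \eqref{eq:theta}. Since $Z(Y_0\theta)\in I$, Lemma \ref{lem:exterior}(a) gives $(t_0-1)^2\delta_\Gamma\tau=uZ(Y_0\theta)$. Let $X_k$ be the $s\times s$ matrix with $w_k$ in position $(k^+,k)$, with $\bar w_k$ in position $(k,k^+)$, and with zeros elsewhere. By \eqref{eq:lens},
$$
\mathrm{pr}\,Z(Y_0\theta)=\sum_{K\subset\{1,\dots,n\}}(-1)^{n-|K|}\det\Big(\diag(r_1,\dots,r_s)+\sum_{k\in K}X_k\Big).
$$
The only terms that survive in this alternating sum are those using exactly one entry of each $X_k$. They correspond to the permutation $k\mapsto k^+$ and to its inverse; when $n=2$, there are likewise two terms. So the sum equals $(-1)^{n-1}r\,(w+\bar w)$, where $w:=w_1\cdots w_n$. Finally, $w=\pm t^m(t-1)^n$ for some $m$, and then $\bar w=(-t)^{-2m-n}\,w$.
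\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Put $n:=D\geq2$. By Theorem \ref{th:bound}, it suffices to find a family $\Gamma$ of $n$ surgeries with $\delta_\Gamma\tau\notin I^d$. We write $G=\bigoplus_{j=0}^s\Z/r_j$ with $s\geq n$, allowing trivial summands, as follows.
\begin{itemize}
\item[--] If $G$ is infinite of rank at most $n+1$, we take $r_0=0$ and $r_j\neq0$ for $j>n$. Then $r\neq0$.
\item[--] If $G$ is finite and generated by $n+1$ elements, we take $s=n$ and we let $r_0$ be the exponent of $G$. Then $r=1$.
\end{itemize}
Let $\Gamma$ be given by Lemma \ref{lem:wheel}, and suppose that $\delta_\Gamma\tau\in I^d$. Then
\begin{equation}\label{eq:absurd}
r\,(t-1)^n\big(1+(-t)^b\big)\in(t-1)^{d+2}\,\Z[G_0].
\end{equation}

Assume first that $2G\neq0$. Then $n$ and $b$ are even, and $d+2\geq n+1$. Let $I_0=(t-1)\Z[G_0]$. Multiplication by $t-1$ is injective on $I_0$, so $I_0^n/I_0^{n+1}\simeq I_0/I_0^2\simeq\Z/r_0$, with generator $(t-1)^n$. Thus \eqref{eq:absurd} implies that $2r\in r_0\Z$. This is false, because either $r_0=0$ and $r\neq0$, or $r_0\geq3$ and $r=1$.

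Assume now that $2G=0$. Then $n=d$, $r_0=2$ and $r=1$. Setting $t=-1$ in \eqref{eq:absurd} shows that $2^{n+2}$ divides $2^{n+1}$, which is false too.
\end{proof}

\section{Failure of domination by finite-type invariants}\label{sec:domination}

We conclude with the proof of Theorem \ref{th:domination}. It uses the relation between finite-type invariants and the group ring of the Torelli group, which goes back to Garoufalidis and Levine \cite{GL}.

\subsection{An action on the Torelli group}

Let $N:=pq$ and let $M:=M(N,N,N)=A\cup B$ be as in \S\ref{sec:optimality}, with handles now numbered $1,2,3$. Let $\psi$ be the parametrization by $G=(\Z/N)^3$ given by $t_1,t_2,t_3$. Let $\mathfrak s$ be the connected sum of three copies of one spin structure of $L(N,1)$. Let $\xi$ be the Euler structure it induces, and put $\bM:=(M,\xi,\psi)$.

We write $V:=H_1(\Sigma)$, and we let $L_A$ and $L_B$ be the kernels of $V\to H_1(A)$ and $V\to H_1(B)$. We use three classical facts.
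\begin{enumerate}
\item Every symplectic automorphism of $V$ preserving $L_A$ is induced by a mapping class of $\Sigma$ that extends to $A$, and similarly for $B$ \cite{Birman}.
\item Spin structures on $\Sigma$ correspond, equivariantly, to quadratic forms on $V/2V$ \cite{Johnson_spin}.
\item In genus at least $3$, the group $H_1(\T)$ is finitely generated. For every prime $\ell$, a mapping class that acts trivially on $V/\ell V$ acts trivially on $H_1(\T;\Z/\ell)$. Indeed, Johnson \cite{Johnson_ab} identifies this space equivariantly with $\Lambda^3(V/\ell V)$ for $\ell$ odd, and with the Boolean polynomials of degree at most $3$ on the set of quadratic forms for $\ell=2$.
\end{enumerate}

Let $\cG$ be the group of pairs $(a,b)$ of mapping classes of $\Sigma$ such that $a$ extends to $A$, $b$ extends to $B$, $a_*=b_*$ on $V$, and $a$ preserves $\mathfrak s|_\Sigma$. It acts on the set $\T$ by
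$$
(a,b)\cdot h:=ahb^{-1}.
$$
An element $y=(a,b)$ induces an automorphism $\bar y$ of $G=V/(L_A+L_B)$. The extensions of $a$ and $b$ glue to a diffeomorphism $M\to M_{ab^{-1}}$. This map induces $\bar y$ on $G$. It sends $\mathfrak s$ to the spin structure matched with $\mathfrak s$ by the surgery, because spin structures are determined by their restrictions to $\Sigma$. Hence
\begin{equation}\label{eq:reparam}
\bM_{y\cdot1}\simeq(M,\xi,\psi\circ\bar y^{-1}).
\end{equation}
For a prime $\ell$, let $\cG[\ell]\subset\cG$ be the subgroup acting trivially on $V/\ell V$. We denote its lower central series by $(\cG[\ell]_k)_{k\geq1}$.

\begin{lemma}\label{lem:nilpotent}
Let $\chi:\T\to\Z/\ell^e$ be a map whose linear extension vanishes on a power of the augmentation ideal of $\Z[\T]$. Then there is a $k$ such that $\chi(y\cdot1)=\chi(1)$ for all $y\in\cG[\ell]_k$.
\end{lemma}

\begin{proof}
Consider the quotient of $(\Z/\ell^e)[\T]$ by that power of the augmentation ideal. This ring is finite, since $H_1(\T)$ is finitely generated. Its augmentation ideal $\mathfrak a$ is nilpotent, and its order is a power of $\ell$. So the image $P\subset1+\mathfrak a$ of $\T$ is a finite $\ell$-group. The map $\chi$ factors through $P$, and mapping classes act on $P$ by conjugation.

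By Burnside's theorem, the automorphisms of $P$ that act trivially on $H_1(P;\Z/\ell)$ form an $\ell$-group $P'$. If $(a,b)\in\cG[\ell]$, conjugation by $a$ belongs to $P'$ by fact (3). Since $(a,b)\cdot h=(aha^{-1})(ab^{-1})$, the group $\cG[\ell]$ acts on the set $P$ by permutations of the form $h\mapsto\phi(h)h_0$, with $\phi\in P'$ and $h_0\in P$. These permutations form a group of order $|P|\,|P'|$, which is therefore nilpotent. So $\cG[\ell]_k$ acts trivially on $P$ for some $k$.
\end{proof}

\subsection{Permuting the summands at one prime}

Let $\varrho\in\SL_3(\Z)$ be the matrix of the cyclic permutation $1\mapsto2\mapsto3\mapsto1$. Write $G=G_p\oplus G_q$ for the primary decomposition, and define automorphisms of $G$ by
$$
\varrho_p:=\varrho\oplus1,\qquad\varrho_q:=1\oplus\varrho .
$$

\begin{lemma}\label{lem:lift}
For every prime $\ell\neq p$ and every $k\geq1$, there is a $y\in\cG[\ell]_k$ with $\bar y=\varrho_p$. The same holds with $p$ and $q$ exchanged.
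\end{lemma}

\begin{proof}
For $v\in\Z^3$, put $\beta(v):=\sum v_i\beta_i$ and $\beta^*(v):=\sum v_i\beta_i^*$ in $V$. Then $L_B$ is the image of $\beta$, and $L_A$ is the image of $\beta-N\beta^*$. If $X\in\SL_3(\Z)$ satisfies $X\equiv X^{-\mathsf T}$ modulo $N$, we define $\widehat X:V\to V$ by
$$
\beta(v)\longmapsto\beta(X^{-\mathsf T}v),\qquad
\beta^*(v)\longmapsto\beta^*(Xv)+\beta\Big(\frac{X^{-\mathsf T}-X}{N}\,v\Big).
$$
This map sends $(\beta-N\beta^*)(v)$ to $(\beta-N\beta^*)(Xv)$. So it preserves $L_A$, $L_B$ and the intersection pairing between them. As these two Lagrangians span $V$ rationally, $\widehat X$ is symplectic. It acts on $G$ by $X$ modulo $N$.

Let $\ell'$ be a prime, and suppose that $X$ is congruent modulo $\ell'^2$ to a signed permutation matrix $X_0$. Since $N$ is square-free, $\widehat X$ is then congruent to $X_0\oplus X_0$ modulo $\ell'$.

Let $\sigma\in\SL_3(\Z)$ be the negative of a transposition matrix, so that $\sigma\varrho\sigma^{-1}\varrho^{-1}=\varrho$. Recall that $\SL_3(\Z)\to\SL_3(\Z/m)$ is onto for every $m$. So we can choose $X_1,X_2\in\SL_3(\Z)$ with
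$$
X_1\equiv\varrho,\quad X_2\equiv\sigma\pmod{p^2},\qquad
X_1\equiv X_2\equiv1\pmod{\ell'^2}\quad\text{for }\ell'\in\{2,q,\ell\}\setminus\{p\}.
$$
Then $\widehat X_1$ and $\widehat X_2$ are defined, and they are trivial modulo $\ell$. Modulo $2$ they permute the three handles, so they preserve $\mathfrak s|_\Sigma$ by fact (2). By fact (1), they lift to $y_1,y_2\in\cG[\ell]$, and we have $\bar y_1=\varrho\oplus1$ and $\bar y_2=\sigma\oplus1$. Every iterated commutator $[y_2,[y_2,\dots,[y_2,y_1]\dots]]$ therefore induces $\varrho_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:domination}]
Set $\psi':=\psi\circ\varrho_p$. The cyclic permutation of the three summands is an orientation-preserving diffeomorphism of $M$. It preserves $\mathfrak s$ and induces $\varrho_p\varrho_q$ on $G$. Hence
\begin{equation}\label{eq:symmetry}
(M,\xi,\psi\circ\varrho_q^{-1})\simeq(M,\xi,\psi').
\end{equation}

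Let $\ell$ be any prime and let $k\geq1$. By Lemma \ref{lem:lift}, the group $\cG[\ell]_k$ contains an element $y$ with $\bar y=\varrho_p^{-1}$ if $\ell\neq p$, and an element $y$ with $\bar y=\varrho_q$ if $\ell=p$. By \eqref{eq:reparam} and \eqref{eq:symmetry}, we have in both cases
\begin{equation}\label{eq:deep}
\bM_{y\cdot1}\simeq(M,\xi,\psi').
\end{equation}

Let $f$ be a finite-type invariant. By Lemma \ref{lem:families}(a), the linear extension of $h\mapsto f(\bM_h)$ vanishes on a power of the augmentation ideal of $\Z[\T]$. Since $H_1(\T)$ is finitely generated, the values $f(\bM_h)$ span a finitely generated Abelian group. By \eqref{eq:deep}, this group contains the difference $f(M,\xi,\psi')-f(M,\xi,\psi)$. By Lemma \ref{lem:nilpotent} and \eqref{eq:deep}, this difference is killed by every homomorphism to a cyclic group of prime power order. So it is zero.

It remains to compare the torsions. By \eqref{eq:lens}, the matrix of Lemma \ref{lem:formula} for $h=1$ is diagonal, with entries $1+t_j+\dots+t_j^{N-1}$. Let $\varphi$ be the character of $G$ that sends $t_1$ to a primitive $N$-th root of unity and $t_2,t_3$ to $1$. The matrix becomes $\diag(0,N,N)$ under $\varphi$, so $\tau^\varphi(M,\xi,\psi)\neq0$.

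On the other hand, $\tau^\varphi(M,\xi,\psi')=\tau^{\varphi'}(M,\xi,\psi)$, where $\varphi':=\varphi\circ\varrho_p^{-1}$. The character $\varphi'$ sends $t_1$ to a root of unity of order $q$, and $t_2$ to a root of unity of order $p$. The matrix becomes $\diag(0,0,N)$ under $\varphi'$, and all its $2\times2$ minors vanish. Hence $\tau^\varphi(M,\xi,\psi')=0$.
\end{proof}

\end{document}
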